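\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fi}{\mathscr F^{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathcal E}

\title[Radial multipliers on $\dot W^1_1$]{A characterization of the radial Fourier multipliers on the homogeneous Sobolev space $\dot W^1_1(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge4$. We prove that a radial function is a Fourier multiplier on $\dot W^1_1(\R^d)$ if and only if its restriction to a line through the origin is the Fourier transform of a measure and its dyadic pieces have kernels uniformly bounded in $L^1$. This statement is false for $d=2,3$. We also prove that the half-wave propagator of the critical order $-(d-1)/2$, which is unbounded on $L^1$, is bounded on $\dot W^1_1(\R^d)$ for $d\ge3$ but not for $d=2$. For $d\ge3$ the estimate extends to Fourier integral operators.
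\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. A bounded function $m$ is a Fourier multiplier on $\dot W^1_1(\R^d)$ if the operator $m(D)f=\Fi(m\hat f)$ satisfies
\begin{equation}\label{mult}
\|\nabla m(D)f\|_1\le C\|\nabla f\|_1\qquad\text{for all } f\in\mathscr S(\R^d).
\end{equation}
On $L^1$ the multipliers are exactly the Fourier transforms of finite measures. Poornima \cite{Po} deduced from Ornstein's non-inequality \cite{Or} that $\dot W^1_1$ has more. This raises the problem of describing them, and of deciding which singularities their kernels can have.

The general results on this problem are necessary conditions. Bonami and Poornima \cite{BP} excluded the non-constant homogeneous symbols. Kazaniecki and Wojciechowski \cite{KW} showed that every multiplier is continuous, and Curc\u a \cite{Cu} extended this to higher order spaces. Recently Curc\u a and Wojciechowski \cite{CW} obtained a form of Wiener's theorem for Sobolev multipliers.

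We give a necessary and sufficient condition for radial multipliers when $d\ge4$, and show that this range of dimensions is sharp. The closest results concern $L^p$. Garrig\'os and Seeger \cite{GS} characterized the radial multipliers acting on radial $L^p$ functions for $1<p<\frac{2d}{d+1}$. Heo, Nazarov and Seeger \cite{HNS} showed that the same condition gives boundedness on all of $L^p$ when $d\ge4$ and $1<p<\frac{2d-2}{d+1}$. Their condition involves one dyadic piece of the symbol at a time. On $\dot W^1_1$ no such condition can suffice, as the discontinuous symbol $|\xi|^{i}$ shows. It turns out that the interaction between the scales is completely described by the restriction of the symbol to a line.

The proof has three ingredients. First, we decompose a function into indicators of sets with regular boundary. The idea of removing the smallest inefficient piece of a boundary is taken from Young \cite{Yo}, and the density estimates are those familiar for quasiminimal sets \cite{DS}. An atomic decomposition of $BV$ without boundary regularity was given in \cite{SSS}. Second, we use the second dyadic decomposition \cite{SSS} to compare the wave propagator with a one-dimensional propagator acting in the direction normal to the boundary. Third, we measure the error of this comparison by the decrease of $\|\nabla f\|_1$ under the heat flow. This is a version of De Giorgi's excess which telescopes over the scales. Such telescoping sums were used for Sobolev embeddings in \cite{ASW,Sto}.

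We use the following notation.
\begin{itemize}
\item[$\cdot$] $\alpha=\frac{d-1}2$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.
\item[$\cdot$] $\|\cdot\|_1$ is the $L^1$ norm or the total variation. Vectors carry the Euclidean norm.
\item[$\cdot$] $\|m\|_{\mathscr M}$ is the best constant in \eqref{mult}. It is invariant under dilations.
\item[$\cdot$] $\varphi\in C^\infty(\R)$ is even, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
\item[$\cdot$] $\psi(s)=\varphi(s)-\varphi(2s)$ and $\tilde\psi(s)=\varphi(s/4)-\varphi(8s)$. Thus $\psi$ is supported in $\{\frac12\le|s|\le2\}$, and $\tilde\psi=1$ on $\{\frac14\le|s|\le4\}$.
\item[$\cdot$] $\chi_k(s)=\varphi(2^{-k}s)-\varphi(2^ks)$.
\item[$\cdot$] $H_s$ is the operator with symbol $e^{-s^2|\xi|^2}$.
\item[$\cdot$] $\Sigma_\rho$ is the $\rho$-neighbourhood of a set $\Sigma$.
\item[$\cdot$] $M$ is an exponent that may be taken as large as we wish. Constants in $\lesssim$ may depend on $d$, $M$ and the cut-off functions.
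\end{itemize}
For a bounded function $h$ on $\R$ we put
\[
[h]_\gamma=\sup_{j\in\Z}\int_\R\big|\Fi\big(h\,\psi(2^{-j}\cdot)\big)(t)\big|\,(1+2^j|t|)^\gamma\,dt .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge4$, let $h\in L^\infty(\R)$ be even, and let $m(\xi)=h(|\xi|)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $m$ is a Fourier multiplier on $\dot W^1_1(\R^d)$.
\item[(b)] Inequality \eqref{mult} holds for radial $f$.
\item[(c)] $h=\hat\kappa$ a.e.\ for a finite measure $\kappa$ on $\R$, and $[h]_\alpha<\infty$.
\end{enumerate}
Moreover,
\[
\|m\|_{\mathscr M}\approx\|\kappa\|_1+[h]_\alpha\approx\|\kappa\|_1+\sup_{j\in\Z}\big\|\Fi\big(m\,\psi(2^{-j}|\cdot|)\big)\big\|_{L^1(\R^d)} .
\]
\end{theorem}

\begin{theorem}\label{low}
Let $d\in\{2,3\}$. Then \textup{(a)} implies \textup{(c)}, but \textup{(c)} does not imply \textup{(a)}. If $[h]_{3/2}<\infty$, the two conditions are equivalent.
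\end{theorem}

In particular, the rotation invariant Calder\'on--Zygmund operators with smooth symbols are settled in every dimension $d\ge2$. If $s^kh^{(k)}(s)$ is bounded on $(0,\infty)$ for each $k\ge0$, then $h(|\xi|)$ is a multiplier on $\dot W^1_1(\R^d)$ if and only if $h$ is the Fourier transform of a finite measure on the line. We do not obtain a characterization of all radial multipliers for $d=2,3$.

Our last result concerns operators whose kernels have a non-integrable singularity along a whole hypersurface. By a Fourier integral operator of order $-\alpha$ we mean
\[
Tf(x)=\int e^{i\Theta(x,\xi)}p(x,\xi)\hat f(\xi)\,d\xi ,
\]
where $p\in S^{-\alpha}_{1,0}$ has compact support in $x$, and $\Theta$ is real, smooth for $\xi\ne0$ and homogeneous of degree one in $\xi$, with $\det\partial_x\partial_\xi\Theta\neq0$ on the closed conic support of $p$.

\begin{theorem}\label{wave}
The function $e^{i|\xi|}(1+|\xi|^2)^{-(d-1)/4}$ is a Fourier multiplier on $\dot W^1_1(\R^d)$ for $d\ge3$, and is not one for $d=2$. For $d\ge3$ every Fourier integral operator of order $-\frac{d-1}2$ is bounded on $W^1_1(\R^d)$.
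\end{theorem}

This multiplier is unbounded on $L^1$. The classical substitutes at this order are the Hardy space estimates of Miyachi \cite{Mi}, Peral \cite{Pe} and Seeger, Sogge and Stein \cite{SSS}, and the weak type estimate of Tao \cite{Ta}.

We use three classical facts; see \cite[Ch.~VIII and Ch.~IX, \S\S3--4]{St} and \cite{SSS}.

\smallskip\noindent\textbf{(F1)} The Fourier transform of the normalized measure on $S^{d-1}$ is $\mathcal J(|\xi|)$, where $\mathcal J(s)=\sum_\pm e^{\pm is}c_\pm(s)$ and $|c_\pm^{(k)}(s)|\le C_k(1+s)^{-\alpha-k}$ for $s\ge0$. Consequently, for $q$ in a bounded set of smooth functions supported in $[\frac18,8]$, the kernel of $e^{it|D|}q(|D|/\lambda)$ is
\[
O\Big(\lambda^d(1+\lambda|x|)^{-\alpha}\big(1+\lambda\big||x|-|t|\big|\big)^{-M}\Big).
\]
Its $L^1$ norm is $O((1+\lambda|t|)^\alpha)$.

\smallskip\noindent\textbf{(F2)} For $\lambda\ge2$ there are $\lambda^{-1/2}$-separated points $\omega\in S^{d-1}$ and a partition of unity $\{\vartheta_\omega\}$ on $\R^d\setminus\{0\}$ with the following properties. Each $\vartheta_\omega$ is supported where $|\xi/|\xi|-\omega|\le2\lambda^{-1/2}$. For $|t|\le4$,
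\[
\Big|\Fi\Big(e^{it(|\xi|-\omega\cdot\xi)}\vartheta_\omega(\xi)\psi(|\xi|/\lambda)\Big)(x)\Big|\lesssim\lambda^{\frac{d+1}2}\big(1+\lambda|\omega\cdot x|+\lambda^{1/2}|x|\big)^{-M}.
\]

\smallskip\noindent\textbf{(F3)} Let $T$ be a Fourier integral operator of order $-\alpha$, and $T_j=T\psi(2^{-j}|D|)$ for $j\ge1$. With constants depending on $T$, we have $\|T_j\|_{L^1\to L^1}\lesssim1$ and $\|T_j\|_{L^2\to L^2}\lesssim2^{-j\alpha}$. For every ball $B$ of radius $r\le1$ there is a set $B^*$ with $|B^*|\lesssim r$ such that $\|T_j\mu\|_{L^1(\R^d\setminus B^*)}\lesssim(2^jr)^{-1}\|\mu\|_1$ whenever $2^jr\ge1$ and the measure $\mu$ is supported in $B$.

\smallskip
Section 2 proves Theorem \ref{main} and the positive statements of Theorem \ref{low}. Section 3 proves Theorem \ref{wave}, and Section 4 completes Theorem \ref{low}. The proofs of three technical lemmas stated in Section 2 are in the Appendix.

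\section{Proof of the main theorem}

In this section $d\ge2$ is arbitrary. Clearly (a) implies (b). We show that (b) implies (c), and that
\begin{equation}\label{goal}
\|m\|_{\mathscr M}\lesssim\|\kappa\|_1+[h]_\gamma,\qquad\gamma=\max(\alpha,\tfrac32).
\end{equation}
Note that $\gamma=\alpha$ exactly when $d\ge4$.

\subsection{Necessity}
Suppose that (b) holds with constant $A$, and let $K_j=\Fi(m\,\psi(2^{-j}|\cdot|))$. Testing on $\hat f=\psi(2^{-j}|\cdot|)$ gives $\|\nabla K_j\|_1\lesssim2^jA$. Since $\hat K_j$ is supported where $|\xi|\approx2^j$, this yields $\|K_j\|_1\lesssim A$. In particular we may assume that $h$ is continuous away from $0$. As $K_0$ is radial,
\[
h(s)\psi(s)=\int K_0(x)\,\tilde\psi(s)\mathcal J(|x||s|)\,dx .
\]
By (F1), the inverse Fourier transform of $\tilde\psi(s)\mathcal J(R|s|)$ is $O((1+R)^{-\alpha}(1+||t|-R|)^{-M})$. Its integral against $(1+|t|)^\alpha$ is therefore bounded uniformly in $R$. After dilation we get $[h]_\alpha\lesssim\sup_j\|K_j\|_1\lesssim A$. Conversely, $\sup_j\|K_j\|_1\lesssim[h]_\alpha$ follows from Fourier inversion on $\R$ and the last statement of (F1).

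Next let $K=\Fi(m\,\chi_k(|\cdot|))\in L^1$. Convolution with $K$ satisfies (b) with constant $CA$, uniformly in $k$. The function $u_k(t)=\int_{\R^{d-1}}K(y,t)\,dy$ has Fourier transform $h\chi_k$. For $v\in C_c^\infty(\R)$ and large $R$, let $f_R\in C_c^\infty(\R^d)$ be the radial function with $\nabla f_R(x)=v(|x|-R)x/|x|$. By dominated convergence,
\[
(K*\partial_df_R)(0,\dots,0,R+t)\longrightarrow u_k*v(t)\qquad(R\to\infty).
\]
The function $K*f_R$ is radial, so polar coordinates and Fatou's lemma give $\|u_k*v\|_1\lesssim A\|v\|_1$. Hence $\|u_k\|_1\lesssim A$. A weak$^*$ limit point $\kappa$ of $(u_k)$ satisfies $\|\kappa\|_1\lesssim A$ and $\hat\kappa=h$ a.e. This proves (c).

\subsection{Three lemmas}
An \emph{atom of size $r$} is the indicator $a$ of a subset of a ball of radius $r$ such that, with $\Sigma=\operatorname{supp}\nabla a$,
\begin{equation}\label{atom}
\|\nabla a\|_1\le C_0r^{d-1},\qquad|\Sigma_\rho|\le C_0\,\rho\,r^{d-1}\quad(0<\rho\le r).
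\end{equation}
Here $C_0$ is a sufficiently large constant depending on $d$. With a larger constant, the second bound extends to $\rho\le Cr$ for any fixed $C$.

\begin{lemma}\label{Latoms}
Let $\Phi$ be a countable sum of continuous seminorms on $L^1(\R^d)$. If $\Phi(a)\le r^{d-1}$ for every $r>0$ and every atom $a$ of size $r$, then $\Phi(f)\lesssim\|\nabla f\|_1$ for all $f\in W^1_1(\R^d)$.
\end{lemma}

\begin{lemma}\label{Lwave}
Let $a$ be an atom of size $r$, let $\rho=\min(r,1)$, $\lambda\ge2$, $|t|\le4$, and let $q$ be as in \textup{(F1)}. Then
\[
r^{1-d}\big\|e^{it|D|}q(|D|/\lambda)\nabla a\big\|_1\lesssim\lambda^\alpha\min\big(\lambda\rho,(\lambda\rho)^{\frac12-\alpha}\big).
\]
\end{lemma}

The third lemma is the key estimate. Let $a$ be an atom of size $r\ge1$ and let $\mu=\nabla a$. Choose a measurable field of unit vectors $\nu(x)$ with $\nu(x)\cdot H_2\mu(x)=|H_2\mu(x)|$. For a family of symbols $p_\nu(\xi)$ indexed by $\nu\in S^{d-1}$, put
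\[
\langle p_\nu\rangle=r^{1-d}\int_{\R^d}\|p_{\nu(x)}(D)\mu\|_{L^1(B(x,1))}\,dx .
\]
If $p$ does not depend on $\nu$, then $\langle p\rangle=|B(0,1)|\,r^{1-d}\|p(D)\mu\|_1$. In general,
\begin{equation}\label{triv}
\langle p_\nu\rangle\lesssim\sup_\nu\big\|(1+|z|)^{d+1}\Fi p_\nu\big\|_1 .
\end{equation}
Indeed, if the supremum is $1$, then $\|p_\nu(D)\mu\|_{L^1(B(x,1))}\lesssim\int(1+|x-y|)^{-d-1}d|\mu|(y)$ for every $\nu$. Finally, for $\lambda\ge2$ define the excess
\[
\Ex(\lambda)=r^{1-d}\big(\|H_{1/\lambda}\mu\|_1-\|H_2\mu\|_1\big).
\]
It is non-negative and non-decreasing in $\lambda$.

\begin{lemma}\label{Lflat}
Let $\tau=\frac34-\frac1{16d}$. For $\lambda\ge2$ and $|t|\le4$,
\begin{align}
\Big\langle\big(\cos(t|\xi|)-\cos(t\nu\cdot\xi)\big)\psi(|\xi|/\lambda)\Big\rangle&\lesssim\lambda^\tau\Ex(\lambda)^{1/2}+\lambda^{-1},\label{flat1}\\
\Big\langle\cos(t\nu\cdot\xi)\big(1-\tilde\psi(\nu\cdot\xi/\lambda)\big)\psi(|\xi|/\lambda)\Big\rangle&\lesssim\Ex(\lambda)^{1/2}+\lambda^{-1}.\label{flat2}
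\end{align}
\end{lemma}

\subsection{Decomposition of the multiplier}
To prove \eqref{goal}, assume that $\|\kappa\|_1+[h]_\gamma\le1$. The measure $\kappa$ is even. For $\ell\in\Z$ and $n\ge1$ put
\begin{gather*}
\kappa_\ell=\psi(2^{-\ell}\cdot)\kappa,\qquad h_\ell=\hat\kappa_\ell,\qquad w_\ell=\|\kappa_\ell\|_1,\\
k_{\ell,n}=\tilde\psi(2^{\ell-n}D)\kappa_\ell,\qquad b_{\ell,n}=\|k_{\ell,n}\|_1 .
\end{gather*}
We claim that
\begin{equation}\label{coef}
\sum_\ell w_\ell\le1,\qquad b_{\ell,n}\lesssim w_\ell,\qquad\sup_{j\in\Z}\sum_{n\ge1}2^{n\gamma}b_{n-j,n}\lesssim1 .
\end{equation}
Only the last bound needs proof, and by dilation we may take $j=0$. Let $u=\sum_{|i|\le5}\psi(2^{-i}D)\kappa$, so that $\int|u|(1+|t|)^\gamma dt\lesssim1$. The Fourier transform of $\kappa-u$ vanishes within distance $\frac1{16}$ of $\operatorname{supp}\tilde\psi$. Hence in $\tilde\psi(D)\big(\psi(2^{-n}\cdot)(\kappa-u)\big)$ we may replace $\psi(2^{-n}\cdot)$ by $(1-\varphi(32D))\psi(2^{-n}\cdot)$, whose supremum is $O(2^{-Mn})$. Thus $b_{n,n}\lesssim\|\psi(2^{-n}\cdot)u\|_1+2^{-Mn}$, and the claim follows.

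Define the following functions, which belong to $C_c^\infty(\R^d)$:
\[
m_{\ell,0}(\xi)=h_\ell(|\xi|)\varphi(2^\ell|\xi|),\qquad m_{\ell,n}(\xi)=h_\ell(|\xi|)\psi(2^{\ell-n}|\xi|)\quad(n\ge1).
\]
Then $m=\kappa(\{0\})+\sum_\ell\sum_{n\ge0}m_{\ell,n}$, with absolute convergence at every point. Discard the $\ell$ with $w_\ell=0$, and define integers $N_\ell\ge1$ by
\[
2^{-N_\ell}<w_\ell\le2^{1-N_\ell}.
\]
It suffices to show that $\Phi(f)\lesssim\|\nabla f\|_1$, where
\[
\Phi(f)=\sum_\ell\Big(\|m_{\ell,0}(D)\nabla f\|_1+\Big\|\sum_{n=1}^{N_\ell}m_{\ell,n}(D)\nabla f\Big\|_1+\sum_{n>N_\ell}\|m_{\ell,n}(D)\nabla f\|_1\Big).
\]
By Lemma \ref{Latoms} we may fix an atom $a$ of size $r$, put $\mu=\nabla a$, and prove that $r^{1-d}\Phi(a)\lesssim1$.

When estimating the terms with a given $\ell$, we dilate so that $\ell=0$. This replaces $r$ by $2^{-\ell}r$ and preserves the norms normalized by $r^{1-d}$. We have
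\[
m_{0,0}(\xi)=\int_{-2}^2\cos(t|\xi|)\varphi(|\xi|)\,d\kappa_0(t),
\]
and $\cos(t|\xi|)$ is smooth in $\xi$. Hence $\|\Fi m_{\ell,0}\|_1\lesssim w_\ell$, which takes care of all terms with $n=0$.

For $n\ge1$ and $\lambda=2^n$ put
\begin{equation}\label{rep}
g_n(s)=h_0(s)\tilde\psi(s/\lambda)=\int k_{0,n}(t)\cos(ts)\,dt ,
\end{equation}
so that $m_{0,n}(\xi)=g_n(|\xi|)\psi(|\xi|/\lambda)$. For $|t|>4$ we have $|k_{0,n}(t)|\lesssim w_0(\lambda|t|)^{-M}$. In the weighted norm of \eqref{triv}, the kernels of $\cos(t|\xi|)\psi(|\xi|/\lambda)$ and $\cos(t\nu\cdot\xi)\psi(|\xi|/\lambda)$ grow at most polynomially in $\lambda|t|$. So in each use of \eqref{rep} below, the range $|t|>4$ contributes $O(2^{-n}w_0)$.

For $|t|\le4$ we apply Lemma \ref{Lwave}. If $\rho\le1\le\lambda\rho$, then
\[
\lambda^\alpha(\lambda\rho)^{\frac12-\alpha}\le\lambda^\gamma(\lambda\rho)^{\frac12-\gamma}\le\lambda^\gamma(\lambda\rho)^{-1}.
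\]
With $\rho_\ell=\min(2^{-\ell}r,1)$ we obtain
\begin{equation}\label{crude}
r^{1-d}\|m_{\ell,n}(D)\mu\|_1\lesssim2^{-n}w_\ell+2^{n\gamma}b_{\ell,n}\min\big(2^n\rho_\ell,(2^n\rho_\ell)^{-1}\big).
\end{equation}
The pairs $(\ell,n)$ with $n\ge1$ fall into three cases:
\begin{enumerate}
\item[I.] $2^\ell>r$;
\item[IIa.] $2^\ell\le r$ and $n>N_\ell$;
\item[IIb.] $2^\ell\le r$ and $n\le N_\ell$.
\end{enumerate}

\subsection{Cases I and IIa}
In case I we have $2^n\rho_\ell=2^jr$ with $j=n-\ell$. By \eqref{coef}, the sum of \eqref{crude} over these pairs is
\[
\lesssim\sum_\ell w_\ell+\sum_j\min\big(2^jr,(2^jr)^{-1}\big)\lesssim1 .
\]
In case IIa we have $\rho_\ell=1$, so the right side of \eqref{crude} is $O(2^{-n})$. The sum over these pairs is $\lesssim\sum_\ell2^{-N_\ell}\le\sum_\ell w_\ell\le1$.

\subsection{Case IIb}
Here we sum in $n$ before taking norms. Dilate so that $\ell=0$ and $r\ge1$, and write $w=w_0$, $N=N_0$, $\psi_n=\psi(2^{-n}|\xi|)$. For every unit vector $\nu$,
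\begin{align*}
\sum_{n=1}^Nm_{0,n}={}&h_0(\nu\cdot\xi)\big(\varphi(2^{-N}|\xi|)-\varphi(|\xi|)\big)+\sum_{n=1}^N\big(g_n(|\xi|)-g_n(\nu\cdot\xi)\big)\psi_n\\
&-\sum_{n=1}^Nh_0(\nu\cdot\xi)\big(1-\tilde\psi(2^{-n}\nu\cdot\xi)\big)\psi_n .
\end{align*}
We apply $\langle\cdot\rangle$ to this identity. The function $h_0(\nu\cdot\xi)$ is the Fourier transform of a measure of norm $w$ on the segment $[-2\nu,2\nu]$. So the first term is $O(w)$ by \eqref{triv}. For the second term we use \eqref{rep} and \eqref{flat1}. For the third we integrate \eqref{flat2} against $|\kappa_0|$. This gives
\[
r^{1-d}\Big\|\sum_{n=1}^Nm_{0,n}(D)\mu\Big\|_1\lesssim w+\Big(Nw+\sum_{n\ge1}2^{n\tau}b_{0,n}\Big)\Ex(2^N)^{1/2}.
\]
By \eqref{coef}, $b_{0,n}\lesssim\min(w,2^{-3n/2})$. Hence the bracket is $O(w^\sigma)$, where $\sigma=1-\frac23\tau$. Since $\tau<\frac34$, we have $\sigma>\frac12$. Also
\[
w^\sigma\Ex(2^N)^{1/2}\le w+w^{2\sigma-1}\Ex(2^N)\lesssim w+2^{-(2\sigma-1)N}\Ex(2^N).
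\]

Now undo the dilation and put
\[
\delta_i=r^{1-d}\big(\|H_{2^i}\mu\|_1-\|H_{2^{i+1}}\mu\|_1\big)\ge0 .
\]
These numbers telescope, so $\sum_{i\in\Z}\delta_i\le C_0$. The excess that occurs for the index $\ell$ is $\sum_{i=\ell-N_\ell}^\ell\delta_i$. The total contribution of case IIb is therefore
\[
\lesssim\sum_\ell w_\ell+\sum_\ell\sum_{i\le\ell}2^{-(2\sigma-1)(\ell-i)}\delta_i\lesssim1 .
\]
This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{wave}}

\subsection{The case $d\ge3$}
Let $m(\xi)=e^{i|\xi|}(1+|\xi|^2)^{-\alpha/2}$. The function $m\varphi(|\cdot|)$ has the form $p_1+|\xi|p_2$ with $p_1,p_2\in C_c^\infty$, so its kernel is integrable. By Lemma \ref{Lwave}, every atom of size $r$ satisfies
\[
r^{1-d}\sum_{j\ge1}\|m(D)\psi(2^{-j}|D|)\nabla a\|_1\lesssim\sum_j\min\big(2^j\rho,(2^j\rho)^{\frac12-\alpha}\big)\lesssim1,
\]
because $\alpha>\frac12$. Lemma \ref{Latoms} gives \eqref{mult}.

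Now let $T$ be a Fourier integral operator of order $-\alpha$. We have $T_j\nabla a=T_jv_j$, where $v_j=\tilde\psi(2^{-j}|D|)\nabla a$ satisfies
\[
\|v_j\|_1\lesssim r^{d-1}\min(1,2^jr),\qquad\|v_j\|_\infty\lesssim2^j,\qquad\|v_j\|_2^2\lesssim2^jr^{d-1}.
\]
We apply (F3). If $2^jr<1$, then $\|T_j\nabla a\|_1\lesssim2^jr\cdot r^{d-1}$. If $2^{-j}\le r\le1$, the Cauchy--Schwarz inequality on $B^*$ gives
\[
\|T_j\nabla a\|_1\lesssim r^{d-1}\big((2^jr)^{\frac12-\alpha}+(2^jr)^{-1}\big).
\]
If $r>1$, the same inequality on the $x$-support of $p$ gives $\|T_j\nabla a\|_1\lesssim2^{j(\frac12-\alpha)}r^{d-1}$. By Lemma \ref{Latoms},
\begin{equation}\label{fio}
\sum_{j\ge1}\|T_j\nabla f\|_1\lesssim\|\nabla f\|_1 .
\end{equation}
Writing $\hat f=-i|\xi|^{-2}\xi\cdot\widehat{\nabla f}$ for $|\xi|\ge1$, we see that $T_jf$ and each $\partial_kT_jf$ have the form $\sum_lT^{(l)}_j\partial_lf$. Here the $T^{(l)}$ are Fourier integral operators of order $-\alpha$ independent of $j$, so \eqref{fio} applies to them. Finally, $T\varphi(|D|)$ maps $L^1$ boundedly into $C^1$ functions with a fixed compact support. Hence $T$ is bounded on $W^1_1$.

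\subsection{The case $d=2$}
Suppose that $m$ is a multiplier. Then so is $m_R(\xi)=e^{-iR|\xi|}(1+R^2|\xi|^2)^{-1/4}$, with the same norm. For $\omega\in S^1$ let $\pi_\omega g$ be the image of a measure $g$ under $x\mapsto x\cdot\omega$, so that $\widehat{\pi_\omega g}(\rho)=\hat g(\rho\omega)$.

Let $\hat f\in C_c^\infty(\R^2\setminus\{0\})$ and $g=\partial_2f$. Stationary phase in the angular variable and the Riemann--Lebesgue lemma give
\[
R\,(m_R(D)g)\big((R+s)\omega\big)\longrightarrow c\int_0^\infty e^{is\rho}\hat g(\rho\omega)\,d\rho=2\pi c\,P_+\pi_\omega g(s)
\]
as $R\to\infty$. Here $c\ne0$, and $P_+$ is the projection onto positive frequencies. By Fatou's lemma in polar coordinates, $\int_{S^1}\|P_+\pi_\omega g\|_1d\omega\lesssim\|\nabla f\|_1$.

On the line put $u^*=\sup_{s>0}|H_su|$. The maximal characterization of the Hardy space \cite[Ch.~III]{St} gives $\|u^*\|_1\lesssim\|u\|_1+\|P_+u\|_1$. Hence
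\begin{equation}\label{proj}
\int_{S^1}\|(\pi_\omega\partial_2f)^*\|_1\,d\omega\lesssim\|\nabla f\|_1 .
\end{equation}
Applying this to $\chi_k(|D|)f$ and using Fatou's lemma again, we extend \eqref{proj} to compactly supported $f$ of bounded variation. We disprove it with a graph whose slope performs a random walk.

Let $L$ be a large integer. On $[0,1]$ let $X_k$ be $1/L$ times the sum of the first $k$ Rademacher functions, stopped on reaching $\pm1$. Choose $N$ with $|\{X_N=1\}|\ge\frac13$, and put $A(x)=\int_0^xX_N$. Then $|A'|\le1$ and $A(0)=A(1)=0$. The function
\[
f=\one_{[0,1]}(x_1)\big(\one_{\{x_2>A(x_1)\}}-\one_{\{x_2>0\}}\big)
\]
has $\|\nabla f\|_1\le3$ and $\partial_2f=\mu_A-\mu_0$, where $\mu_A$ is the image of Lebesgue measure on $[0,1]$ under $x\mapsto(x,A(x))$.

Fix $v\in[\frac12,1]$ and $\omega=(-v,1)/\sqrt{1+v^2}$. The density of $\pi_\omega\mu_0$ is at most $3$. Write $\eta=\pi_\omega\mu_A$. Consider the maximal dyadic intervals $I$ of length $2^{-k}\ge2^{-N}$ on which $|X_k-v|\le1/L$. They cover $\{X_N=1\}$. On such an interval $A(x)-vx$ differs from its value at the left endpoint by at most
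\[
|I|/L+\sum_{i>k}2^{-i}/L=2|I|/L .
\]
So the graph over $I$ projects into an interval $J_I$ of length $4|I|/L$. Thus $\eta(J_I)\ge\frac L4|J_I|$ and $\eta(\bigcup J_I)\ge\frac13$.

Let $1\le y\le L/4$. Replace each $J_I$ by its largest concentric dilate $J=2^iJ_I$ with $\eta(J)\ge y|J|$. Choose a disjoint subfamily of these intervals such that the $8J$ cover $\bigcup J_I$. By maximality, $\frac13\le\sum\eta(8J)\le8y\sum|J|$. On each $J$ we have $\eta^*\ge c'y$. Hence $(\pi_\omega\partial_2f)^*\ge c'y-3$ on a set of measure at least $1/(24y)$.

Integration in $y$ gives $\|(\pi_\omega\partial_2f)^*\|_1\gtrsim\log L$ on a fixed arc of directions $\omega$. For large $L$ this contradicts \eqref{proj}. \qed

\section{Proof of Theorem \ref{low}}

It remains to show that (c) does not imply (a). For $d=2$ take $h(s)=e^{i|s|}(1+s^2)^{-1/4}$. For $j\ge1$ the inverse Fourier transform of $h\psi(2^{-j}\cdot)$ is $O(2^{j/2}(1+2^j||t|-1|)^{-M})$. Moreover $h\varphi$ has an integrable inverse Fourier transform and satisfies the Mikhlin conditions. So (c) holds, while (a) fails by Theorem \ref{wave}.

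Let $d=3$. By the uniform boundedness principle it suffices to construct, for every integer $S\ge1$, an even $h$ with
\begin{equation}\label{aim}
\|\Fi h\|_1+[h]_1\lesssim1,\qquad\|h(|\cdot|)\|_{\mathscr M}\gtrsim\sqrt S .
\end{equation}

\subsection{One corrugation}
Fix a non-zero $\eta\in C_c^\infty((1,2))$. Let $\lambda$ be large depending on $S$, and put
\[
u_R(s)=\lambda^{-1}\eta(|s|/R)e^{-i\lambda|s|/R},\qquad g=\sum_{R\in\{8,8^2,\dots,8^S\}}u_R,\qquad\beta=\sqrt{S/\lambda}.
\]
Then $\|\Fi u_R\|_1\lesssim1/\lambda$ and $[u_R]_1\lesssim1$ for every $R>0$. Let $K=\Fi(g(|\cdot|))\in\mathscr S(\R^3)$, $Z(y)=\operatorname{dist}(y,2\pi\Z)$ and $f_0=\one_{\{x_3<\beta Z(x_1)\}}$. We claim that
\begin{equation}\label{gain}
\Lambda:=\frac1{2\pi}\int_0^{2\pi}\!\!\int_\R|K*\nabla f_0|\,dx_3\,dx_1\gtrsim\sqrt S\,\beta^2 .
\end{equation}

The first Fourier coefficient of $-K*\partial_3f_0$ in the variable $x_1$ is $\sum_RU_R(x_3)$, where
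\[
\hat U_R(\xi)=u_R\big(\sqrt{1+\xi^2}\big)\Gamma(\beta\xi),\qquad\Gamma(z)=\frac1{2\pi}\int_0^{2\pi}e^{-izZ(y)-iy}dy .
\]
We have $\Gamma(0)=0$ and $|\Gamma'(0)|=2/\pi$, and $8^S\beta$ is small. Hence $\|U_R\|_2^2\approx\lambda^{-2}\beta^2R^3$. On the support of $\hat U_R$, the phase $\lambda R^{-1}\sqrt{1+\xi^2}$ has second derivative $\approx\lambda R^{-4}$, and the amplitude has supremum and variation $O(\lambda^{-1}\beta R)$. Van der Corput's lemma gives $\|U_R\|_\infty\lesssim\lambda^{-3/2}\beta R^3$. Therefore, with a constant independent of $S$,
\[
\|U_R\|_1\ge\|U_R\|_2^2/\|U_R\|_\infty\gtrsim\beta\lambda^{-1/2}.
\]
Outside the set $\{\lambda/(2R)\le|x_3|\le2\lambda/R\}$ there is no stationary point, and integration by parts shows that the $L^1$ norm of $U_R$ there is $O_S(\lambda^{-2})$. These $S$ sets are disjoint. So for large $\lambda$ we get $\Lambda\ge\|\sum_RU_R\|_1\gtrsim S\beta\lambda^{-1/2}$, which is \eqref{gain}.

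\subsection{Iteration}
Write $K^\delta=\delta^{-3}K(\cdot/\delta)$, and let $P(\Omega)$ be the surface area of a polyhedron $\Omega$. Given $\Omega$ and $G\in\mathscr S(\R^3)$, we claim that for all small $\delta$ there is a polyhedron $\Omega^\delta$ with
\begin{equation}\label{step}
\begin{gathered}
P(\Omega)\le P(\Omega^\delta)\le(1+\beta^2)P(\Omega),\\
\|(G+K^\delta)*\nabla\one_{\Omega^\delta}\|_1\ge\|G*\nabla\one_\Omega\|_1+\tfrac13\Lambda P(\Omega).
\end{gathered}
\end{equation}

Triangulate $\partial\Omega$. In the interior of each triangle take a closed triangle $\Pi$ of half the area, with orthonormal coordinates $y=(y_1,y_2)$. Replace $\Pi$ by the graph, in the outer normal direction, of
\[
\beta\min\big(\delta Z(y_1/\delta),\operatorname{dist}(y,\partial\Pi)\big).
\]
This function is piecewise affine with slope $\beta$. For small $\delta$ we obtain a polyhedron $\Omega^\delta$ satisfying the first line of \eqref{step}.

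Let $V$ be a neighbourhood of $\partial\Omega$, and let $\delta\to0$. Then $G*\nabla\one_{\Omega^\delta}\to G*\nabla\one_\Omega$ in $L^1(\R^3)$, and $K^\delta*\nabla\one_{\Omega^\delta}\to0$ in $L^1(\R^3\setminus V)$. In a fixed neighbourhood of any compact subset of the interior of $\Pi$, the function $\one_{\Omega^\delta}$ eventually agrees with $f_0(\cdot/\delta)$ up to a rigid motion. Since $K$ is radial and rapidly decreasing,
\[
\liminf_{\delta\to0}\|K^\delta*\nabla\one_{\Omega^\delta}\|_{L^1(V)}\ge\Lambda\sum|\Pi|=\tfrac12\Lambda P(\Omega).
\]
Choosing $V$ with $\|G*\nabla\one_\Omega\|_{L^1(V)}<\frac1{12}\Lambda P(\Omega)$ gives the second line of \eqref{step}.

Start from the unit cube and $G=0$. Apply \eqref{step} $N=\lfloor\beta^{-2}\rfloor$ times, with scales satisfying $\delta_{k+1}\le8^{-S}\delta_k$, each time adding $K^{\delta_k}$ to $G$. The areas stay between $6$ and $6e$. Hence $h=\sum_{k=1}^Ng(\delta_k\cdot)$ satisfies
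\[
\|h(|\cdot|)\|_{\mathscr M}\gtrsim N\Lambda\gtrsim\sqrt S .
\]
Here we used that \eqref{mult} extends to indicators of polyhedra by mollification. On the other hand, $h$ is a sum of $NS\le\lambda$ functions $u_R$, and the ratio of consecutive values of $R$ is at least $8$. So $\|\Fi h\|_1+[h]_1\lesssim1$, and \eqref{aim} is proved. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{Latoms}}
The functional $\Phi$ is subadditive and lower semicontinuous on $L^1$, so we may assume that $f\in C_c^\infty$ is real. Its averages $f_\varepsilon$ over the cubes of a grid of mesh $\varepsilon$ converge to $f$ in $L^1$, and $\|\nabla f_\varepsilon\|_1\le\sum_i\|\partial_if\|_1$. By the coarea formula and dilation, it suffices to prove the following statement. If $E$ is a finite union of unit lattice cubes, then $\one_E$ is a finite sum $\sum\pm a_i$ of atoms of sizes $r_i$, with $\sum r_i^{d-1}\lesssim\|\nabla\one_E\|_1$.

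Identify $E\neq\emptyset$ with a subset of $\Z^d$. Let $\partial E$ be the set of lattice edges with exactly one end in $E$, so that $\#\partial E=\|\nabla\one_E\|_1$. For $x\in\Z^d$ and an integer $k\ge0$ put
\[
Q(x,k)=\{y:|y-x|_\infty\le k\},\qquad A(x,k)=\{y\in Q(x,k):\one_E(y)=\one_E(x)\}.
\]
Call $(x,k)$ \emph{removable} if $A=A(x,k)$ satisfies $\#(\partial A\setminus\partial E)\le\frac13\#\partial A$. Such pairs exist: take $x\in E$ and $k$ large. Choose a removable pair with the least possible $k$, and let $E'=E\triangle A$. Then
\[
\one_E=\one_{E'}\pm\one_A,\qquad\#\partial E'=\#(\partial E\triangle\partial A)\le\#\partial E-\tfrac13\#\partial A .
\]
We show that $\#\partial A\gtrsim(k+1)^{d-1}$ and that $\one_A$ is an atom of size $\sqrt d\,(k+1)$. The statement then follows by induction on $\#\partial E$.

\emph{Volume.} Fix any $y\in\Z^d$ and let $v_i=\#A(y,i)$. Every edge of $\partial A(y,i)\setminus\partial E$ has an end in $A(y,i+1)\setminus A(y,i)$. For $i<k$ the pair $(y,i)$ is not removable, so the isoperimetric inequality gives
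\[
2d\,(v_{i+1}-v_i)\ge\tfrac13\#\partial A(y,i)\ge\tfrac13v_i^{1-1/d}.
\]
Since $v_0=1$, it follows that
\begin{equation}\label{dens}
\#A(y,i)\gtrsim(i+1)^d\qquad(0\le i\le k).
\end{equation}
In particular $\#\partial A\gtrsim(k+1)^{d-1}$. If $k\le1$, then \eqref{atom} is trivial, so let $k\ge2$.

\emph{Perimeter.} Every edge of $\partial E$ with both ends in $Q(y,k-1)$ belongs to $\partial A(y,k-1)$. As $(y,k-1)$ is not removable,
\[
\#\partial A(y,k-1)\le3\,\#\partial Q(y,k-1)\lesssim k^{d-1}.
\]
Using boundedly many such cubes, we see that $Q(x,3k)$ contains $O(k^{d-1})$ edges of $\partial E$. Each edge of $\partial A$ either belongs to $\partial Q(x,k)$ or is an edge of $\partial E$ inside $Q(x,k)$. Hence $\#\partial A\lesssim k^{d-1}$. This also gives the second bound of \eqref{atom} for $\rho\le1$.

\emph{Neighbourhoods.} Let $1\le i\le k$ and $\{y,y'\}\in\partial E$ with $y\in Q(x,k)$. By \eqref{dens} for $y$ and $y'$, both $E$ and its complement occupy a fixed proportion of $Q(y,i+1)\subset Q(x,3k)$. By the relative isoperimetric inequality, this cube contains $\gtrsim i^{d-1}$ edges of $\partial E$. So any $(2i+3)$-separated set of such points $y$, in the maximum norm, has $O((k/i)^{d-1})$ elements. Thus $\partial A$ is covered by $O((k/i)^{d-1})$ cubes of side $O(i)$, which gives \eqref{atom} for $\rho\ge1$. \qed

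\subsection{Proof of Lemma \ref{Lwave}}
Let $K$ be the kernel of the operator. If $\lambda\rho\le1$, then $\rho=r$. By (F1) and Bernstein's inequality,
\[
\|K*\nabla a\|_1\le\|\nabla K\|_1\|a\|_1\lesssim\lambda^{\alpha+1}r^d .
\]

Let $\lambda\rho>1$, and let $U$ be the set of $x$ such that $||x-y|-|t||\le\rho$ for some $y\in\Sigma$. By (F1),
\[
\|K*\nabla a\|_{L^1(\R^d\setminus U)}\lesssim\lambda^\alpha(\lambda\rho)^{-M}r^{d-1}.
\]
If $r\le1$, then $U$ lies within $O(r)$ of a sphere of radius $|t|$. If $r>1$, then $U\subset\Sigma_6$. In both cases $|U|\lesssim\rho^{2-d}r^{d-1}$.

The function $v=q(|D|/\lambda)\nabla a$ satisfies $\|v\|_\infty\lesssim\lambda$ and $\|v\|_1\lesssim r^{d-1}$. By Plancherel's theorem,
\[
\|K*\nabla a\|_{L^1(U)}\le|U|^{1/2}\|v\|_2\lesssim\lambda^{1/2}\rho^{1-d/2}r^{d-1}=\lambda^\alpha(\lambda\rho)^{\frac12-\alpha}r^{d-1}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{Lflat}}
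Let $F=H_{1/\lambda}\mu$, so that $\|F\|_\infty\lesssim\lambda$ and $\|F\|_1\lesssim r^{d-1}$. For a unit vector $\nu$, let $\xi'$ and $F'$ denote the components of $\xi$ and $F$ orthogonal to $\nu$.

\smallskip\noindent\emph{Step 1: the excess controls $F'$.}
We have $H_2\mu=P*F$, where $P$ is the Gaussian kernel of $H_s$ with $s^2=4-\lambda^{-2}\in[3,4]$. By the choice of $\nu(x)$,
\[
r^{d-1}\Ex(\lambda)=\iint P(x-y)\big(|F(y)|-\nu(x)\cdot F(y)\big)\,dy\,dx .
\]
Let $B_x=B(x,C_2)$, with a large constant $C_2=C_2(d)$, and put
\[
\varepsilon(x)=\int_{B_x}\big(|F|-\nu(x)\cdot F\big).
\]
The integrand is non-negative, so $\int\varepsilon\lesssim r^{d-1}\Ex(\lambda)$. Also $|F'|^2\le2|F|(|F|-\nu\cdot F)$. Taking $\nu=\nu(x)$ on $B_x$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{tilt}
\int\|F'\|_{L^1(B_x)}dx\lesssim r^{d-1}\Ex(\lambda)^{1/2},\qquad\int\|F'\|_{L^2(B_x)}^2dx\lesssim\lambda r^{d-1}\Ex(\lambda).
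\end{equation}

\smallskip\noindent\emph{Step 2: the operator acts only on $F'$.}
Let $p$ be the symbol in \eqref{flat1}. Let $\theta$ run over the numbers $2^i\theta_0\le4$, where $i\ge0$ and $\theta_0=\lambda^{-1/2}$. Put
\[
\zeta_{\theta_0}=\varphi\big(|\xi'|/(\theta_0\lambda)\big),\qquad\zeta_\theta=\psi\big(|\xi'|/(\theta\lambda)\big)\quad(\theta>\theta_0).
\]
These functions sum to $1$ on the support of $p$. Since $\hat\mu=i\xi\hat a$ and $\widehat{F'}=i\xi'e^{-|\xi|^2/\lambda^2}\hat a$, we have
\begin{equation}\label{factor}
p(D)\mu=\sum_\theta G_\theta*F',\qquad\hat G_\theta=p\,\zeta_\theta\,e^{|\xi|^2/\lambda^2}\,\frac{\xi\otimes\xi'}{|\xi'|^2}.
\end{equation}
Let $Y_\theta=B(t\nu,C_1\theta)\cup B(-t\nu,C_1\theta)$, with $C_1=C_1(d)$ large. We claim that, uniformly in $\nu$ and $t$,
\begin{equation}\label{ker}
\|\hat G_\theta\|_\infty\lesssim\theta^{-1},\qquad\int|G_\theta(z)|\big(1+\lambda^{1/2}\operatorname{dist}(z,Y_\theta)\big)^Mdz\lesssim\theta^{-1}(\lambda\theta^2)^\alpha .
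\end{equation}
The norm $\mathcal N(u)=\int|\Fi u(z)|(1+\lambda^{1/2}|z|)^Mdz$ is submultiplicative. Call $u$ a \emph{$\theta$-bump} if, in the variables $\xi'/(\theta\lambda)$ and $\nu\cdot\xi/\lambda$, it has uniformly bounded support and uniformly bounded derivatives of each order. Since $\theta\lambda\ge\lambda^{1/2}$, every $\theta$-bump has $\mathcal N(u)\lesssim1$.

Let $\theta>\theta_0$. Then $\hat G_\theta=\theta^{-1}p\,u$ with a $\theta$-bump $u$, which gives the first bound. The factor $\cos(t\nu\cdot\xi)$ merely translates kernels by $\pm t\nu$. We split the term with $\cos(t|\xi|)$ by the partition in (F2). Only $O((\lambda\theta^2)^\alpha)$ directions $\omega$ occur, each within $O(\theta)$ of $\nu$ or $-\nu$. By (F2), each resulting term is $\theta^{-1}e^{\pm it\omega\cdot\xi}$ times a function with $\mathcal N\lesssim1$. As $\pm t\omega\in Y_\theta$, the second bound follows.

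Let $\theta=\theta_0$. With $R_s=((\nu\cdot\xi)^2+s|\xi'|^2)^{1/2}$,
\[
\frac{\cos(t|\xi|)-\cos(t\nu\cdot\xi)}{|\xi'|^2}=-\int_0^1\frac{t\sin(tR_s)}{2R_s}\,ds .
\]
This is a smooth function of $(t,\xi)$, which settles \eqref{ker} for $\lambda<64$. For $\lambda\ge64$ we have $|\nu\cdot\xi|\approx\lambda$ on the support of $\hat G_{\theta_0}$. There the functions
\[
\frac\lambda{R_s},\qquad\lambda^{-3/2}\xi\otimes\xi',\qquad R_s-|\nu\cdot\xi|=\frac{s|\xi'|^2}{R_s+|\nu\cdot\xi|}
\]
are bounded together with all derivatives in the rescaled variables. Hence $\hat G_{\theta_0}=\lambda^{1/2}\sum_\pm e^{\pm it\nu\cdot\xi}u_\pm$ with $\theta_0$-bumps $u_\pm$. This proves \eqref{ker}.

\smallskip\noindent\emph{Step 3: summation over the angles.}
Let $\theta_*=\lambda^{-\frac12+\frac1{8d}}$, and let $G_\theta^\circ$ be the restriction of $G_\theta$ to the $\theta_*$-neighbourhood of $Y_\theta$. By \eqref{ker} with $M$ large,
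\[
\big\|(1+|z|)^{d+1}(G_\theta-G^\circ_\theta)\big\|_1\lesssim\lambda^{-2}.
\]
There are $O(\log\lambda)$ values of $\theta$, and $|F'|\le|F|$. So, as in \eqref{triv}, these remainders contribute $O(\lambda^{-1})$ to \eqref{flat1}. The kernels $G^\circ_\theta$ still satisfy \eqref{ker}, and they are supported in $B(0,C_2-1)$ if $C_2$ is large enough.

For $\theta\le\theta_*$ we use
\[
\sum_{\theta\le\theta_*}\|G^\circ_\theta\|_1\lesssim\lambda^{1/2}(\lambda\theta_*^2)^\alpha\le\lambda^{5/8}\le\lambda^\tau .
\]
By the first bound in \eqref{tilt}, these terms contribute $O(\lambda^\tau\Ex(\lambda)^{1/2})$.

Let $\theta>\theta_*$. Since $\theta\ge\lambda^{-1/2}$, the integral of $|F|$ outside $\Sigma_\theta$ is $O(e^{-c\lambda}r^{d-1})$. So we may replace $F'$ by $F'\one_{\Sigma_\theta}$, at a total cost $O(\lambda^{-1})$. The function $G^\circ_\theta*(F'\one_{\Sigma_\theta})$ vanishes outside the two translates $\Sigma_{C\theta}\pm t\nu$, and its values on $B(x,1)$ depend only on the restriction of $F'$ to $B_x$. The Cauchy--Schwarz inequality and Plancherel's theorem give
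\[
\|G^\circ_\theta*(F'\one_{\Sigma_\theta})\|_{L^1(B(x,1))}\lesssim|\Sigma_{C\theta}\cap B(x,5)|^{1/2}\,\theta^{-1}\|F'\|_{L^2(B_x)} .
\]
By \eqref{atom} and $r\ge1$, we have $\int|\Sigma_{C\theta}\cap B(x,5)|\,dx\lesssim\theta r^{d-1}$. We integrate in $x$ with $\nu=\nu(x)$ and use the second bound in \eqref{tilt}. These terms then contribute
\[
\lesssim\sum_{\theta>\theta_*}(\lambda/\theta)^{1/2}\Ex(\lambda)^{1/2}\lesssim(\lambda/\theta_*)^{1/2}\Ex(\lambda)^{1/2}=\lambda^\tau\Ex(\lambda)^{1/2}.
\]
This proves \eqref{flat1}.

Finally, let $p$ be the symbol in \eqref{flat2}. On its support $|\nu\cdot\xi|\le\lambda/4$, hence $|\xi'|\ge\lambda/4$. As in \eqref{factor}, $p(D)\mu=G*F'$, where now $\hat G$ is $\cos(t\nu\cdot\xi)$ times a $1$-bump. Thus $\|G\|_1\lesssim1$, and the part of $G$ outside $B(0,5)$ contributes $O(\lambda^{-1})$. The first bound in \eqref{tilt} gives \eqref{flat2}. \qed

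\end{document}
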